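\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\sgn}{\operatorname{sign}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Invariance of the Conway state sum of tangles]{A short proof of the
invariance of the Conway state sum of tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyak extended the Conway polynomial to ordered classical and virtual
tangles by a signed count of descending states. We give a short proof that
this count is an invariant. The proof is an induction on the degree, based on
two immediate facts: the count satisfies the skein relation, and an ascending
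diagram has no non-empty descending states. A single argument covers the
second and third Reidemeister moves, for all orientations and orderings. It
needs no operads, no generating set of moves, and no lists of states.
\end{abstract}

\subjclass[2020]{57K12; 57K14}
\keywords{Conway polynomial, ordered tangles, virtual tangles, skein relation}

\maketitle

\section{Introduction}
The Alexander polynomial of an oriented link $L$ has a normalized form, the
Conway polynomial $\nabla(L)=\sum_k c_k(L)z^k$. It equals $1$ on the unknot
and satisfies
\begin{equation}\label{eq:conway}
\nabla(L_+)-\nabla(L_-)=z\nabla(L_0),
\end{equation}
where $L_-$ and $L_0$ arise from $L_+$ by switching and by smoothing a
positive crossing. This recursion makes the polynomial easy to compute. The
work lies in showing that the answer does not depend on the diagram.

Jaeger \cite{Ja} unwound the skein recursion into a state sum. Chmutov,
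Khoury and Rossi \cite{CKR} obtained a simpler sum for the Conway polynomial
of classical knots and two-component links. Polyak \cite{Po1} extended their
sum to ordered tangles, classical or virtual, and his main theorem
\cite[Theorem 4.6]{Po1} states that the result is a tangle invariant. Besides
the Conway coefficients, these invariants recover Milnor's triple and
quadruple linking numbers, up to terms of lower degree.

We know of two direct proofs of invariance, and both compare the states on the
two sides of a Reidemeister move. Polyak localizes the problem by a product
formula over an ordered circuit operad. He reduces to four oriented moves by
the generating set theorem of \cite{Po2}, and then examines the states of
these moves for the different orderings; the third move has $3!\cdot3!=36$
orderings. Brandenbursky \cite{Br} treats tangles with one string. He also
uses a generating set, and settles the third move by a table of fourteen
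correspondences between states.

The proof below avoids this comparison. Suppose that $c_{k-1}$ is already
known to be invariant. The skein relation then shows that the change of $c_k$
under a second or third move does not depend on the choice of overpasses. So
we may choose them to make both diagrams ascending, and then $c_k$ vanishes on
both. This gives Polyak's theorem in full, and the only outside result used is
Reidemeister's theorem.

The ingredients have a long history. Our two lemmas on states appear, for
classical knots and two-component links, in \cite{CKR}, where they serve to
identify the state sum with the already known Conway polynomial. The skein
relation is also proved in \cite{Br,Po1}, after the invariance. Induction on
the Conway coefficients goes back to Ball and Mehta \cite{BM}; see also Garaev
\cite{Ga}. Checking a move by switching crossings, including those of the move
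itself, is the method of Lickorish and Millett \cite{LM} and of Przytycki and
Traczyk \cite{PT}. Much of the effort in these classical constructions goes
into defining the polynomial and freeing it from base points and from the
order of components. They use the triviality of ascending link diagrams, which
fails in the virtual theory. Here the state sum supplies the definition and
the ordering is part of the data, so these steps disappear. Our contribution
is to observe that what remains proves Polyak's theorem, and to carry it out
with no division into cases for the second and third moves.

Section \ref{sec:prelim} recalls ordered tangles and ascending diagrams.
In Section \ref{sec:invts} we define the state sum and prove its invariance.
Section \ref{sec:properties} records two further consequences of the same
lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical and virtual diagrams}
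A {\em tangle diagram} is a generic immersion into a disk of $n\ge1$ oriented
intervals, the {\em strings}, and of finitely many oriented circles, the {\em
closed components}. Each string runs from its {\em input} to its {\em output},
which are prescribed points of the boundary. A double point is either virtual
or real. A real one has an overpass, an underpass and a sign $\pm1$, and the
word {\em crossing} will always mean a real double point. A diagram with no
virtual double points is {\em classical}.

Virtual tangles are diagrams modulo isotopies of the disk fixed on the
boundary, the Reidemeister moves $\Om1$--$\Om3$, and the virtual moves of
\cite{Ka}. Isotopies and virtual moves preserve the {\em Gauss diagram}, that
is, the succession of overpasses and underpasses along each component together
with the signs. We need nothing else about them. For classical tangles we use
Reidemeister's theorem \cite{Re} in its usual relative form: two tangles in
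the cylinder over a disk are isotopic with fixed ends if and only if their
diagrams are related by isotopies of the disk and moves $\Om1$--$\Om3$.

The move $\Om1$ adds or removes a kink. The moves $\Om2$ and $\Om3$ take place
in a disk $B$ which meets the diagram in two or three simple arcs,
respectively. These arcs form a {\em stack}: they are ordered from bottom to
top, and at each crossing the higher arc is the overpass. In $\Om2$ two
disjoint arcs acquire two crossings of opposite signs. In $\Om3$ every two
arcs cross once, and one arc passes across the crossing of the other two. Thus
both moves preserve the ends of the arcs, their order in the stack, and the
sum of the signs of the crossings between any two given arcs. We allow all
orientations of the arcs and all orders of the stack.

\subsection{Ordered and ascending diagrams}
An {\em ordering} of a diagram labels its inputs by $1,3,\dots,2n-1$ and its
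outputs by $2,4,\dots,2n$, in an arbitrary way. It is {\em coherent} if, for
each $i$, the string which starts at $2i-1$ ends at $2i$. Moves, switches and
smoothings keep the labels in place.

Any ordering, coherent or not, orders the strings by their inputs. The {\em
tour} of the diagram runs through the strings in this order, following each
from its input to its output. It does not visit closed components. A diagram
is {\em ascending} if every crossing met by the tour is first met on the
underpass. These two notions involve only the order of the strings. The
following fact is standard.

\begin{lem}\label{lem:straight}
Let $A$ and $A'$ be ascending classical diagrams without closed components.
Suppose that for each $i$ their $i$-th strings have the same input and the
same output. Then $A$ and $A'$ are related by isotopies and Reidemeister
moves.
\end{lem}

\begin{proof}
Take the disk to be round. Parametrize $A$ and $A'$ by maps $f$ and $f'$,
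using the interval $[2i-1,2i]$ for the $i$-th string. For $0\le s\le1$ the map
$$t\mapsto\bigl((1-s)f(t)+sf'(t),\ t\bigr)$$
is an embedding, since different points have different heights. This is an
isotopy with fixed ends. Since $A$ and $A'$ are ascending, they are the
diagrams of its initial and final positions.
\end{proof}

\section{The state sum and its invariance}\label{sec:invts}

\subsection{Descending states}
We recall the definitions of \cite{Po1}. A {\em state} of an ordered diagram
$D$ is a set $S$ of crossings, and $\sgn(S)$ is the product of their signs.
Let $D(S)$ be the ordered diagram in which the crossings of $S$ are smoothed
according to the orientation. We write $D(p)$ for $D(\{p\})$.

The state $S$ is {\em coherent} if $D(S)$ has no closed components and its
ordering is coherent. The tour of $D(S)$ then passes twice near each $s\in S$.
A coherent state is {\em descending} if, for every $s\in S$, the first of
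these two passages arrives along the former overpass of $s$. Put
$$c_k(D)=\sum_{\substack{S\text{ descending}\\ |S|=k}}\sgn(S),
\qquad \nabla(D)=\sum_{k\ge0}c_k(D)z^k.$$
Thus $c_0(D)$ is $1$ if the empty state is coherent, and $0$ otherwise.

\begin{ex}
Let $D$ be a long trefoil which passes under $1$, over $2$, under $3$, over
$1$, under $2$ and over $3$. No descending state contains $1$, because the
tour begins with this underpass. Smoothing only $2$ or only $3$ creates a
closed component. The states $\emptyset$ and $\{2,3\}$ are descending, and the
crossings have equal signs, so $\nabla(D)=1+z^2$.
\end{ex}

\subsection{Switches and ascending diagrams}
Denote by $D^p$ the diagram $D$ with a crossing $p$ switched.

\begin{lem}\label{lem:skein}
If $p$ has sign $\varepsilon$ in $D$, then for all $k\ge1$
$$c_k(D)-c_k(D^p)=\varepsilon\, c_{k-1}(D(p)).$$
\end{lem}

\begin{proof}
States which do not contain $p$ contribute equally to $c_k(D)$ and $c_k(D^p)$.
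The others have the form $S\cup\{p\}$, where $S$ is a state of $D(p)$. Such a
state can be descending for $D$ or $D^p$ only if $S$ is descending for $D(p)$.
In that case the tour of the smoothed diagram first arrives at $p$ along a
branch which is the overpass in exactly one of $D$ and $D^p$. So $S\cup\{p\}$
contributes either $\varepsilon\sgn(S)$ to $c_k(D)$ or $-\varepsilon\sgn(S)$
to $c_k(D^p)$. Either way it adds $\varepsilon\sgn(S)$ to the difference.
\end{proof}

\begin{lem}\label{lem:asc}
If $D$ is ascending, then $c_k(D)=0$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $S$ be a non-empty coherent state, and let $s$ be the first crossing of
$S$ reached by the tour of $D(S)$. Until that moment this tour coincides with
the tour of $D$, so it arrives at $s$ along the underpass. Hence $S$ is not
descending.
\end{proof}

\subsection{Invariance}

\begin{thm}[Polyak]\label{thm:main}
The polynomial $\nabla(D)$ depends only on the ordered classical or virtual
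tangle represented by $D$.
\end{thm}

\begin{proof}
The definition of $c_k$ involves only the Gauss diagram and the ordering, so
isotopies and virtual moves preserve it. So does $\Om1$: smoothing the
crossing of a kink creates a closed component, so this crossing belongs to no
coherent state.

For $\Om2$ and $\Om3$ we use induction on $k$. The moves change neither the
pairing of the ends nor the number of closed components, so $c_0$ is
invariant. Let $k\ge1$, and assume that $c_{k-1}$ is invariant under all
moves. Let $D$ and $D'$ differ by $\Om2$ or $\Om3$ in a disk $B$, and put
$$\delta=c_k(D)-c_k(D').$$
We apply the following two operations to $D$ and $D'$ simultaneously. Each of
them produces a pair which again differs by a move in $B$, and we claim that
each preserves $\delta$.

\smallskip
{\em Switching a crossing $p$ outside $B$.} By Lemma \ref{lem:skein}, $\delta$
changes by $\pm\bigl(c_{k-1}(D(p))-c_{k-1}(D'(p))\bigr)$. This is zero, since
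$D(p)$ and $D'(p)$ differ by a move.

\smallskip
{\em Exchanging two neighbors in the stack.} Let the arc $\alpha$ lie
immediately above $\beta$. To exchange them in either diagram, switch their
crossings one at a time, in the order in which $\alpha$ meets them. When the
turn of a crossing $p$ comes, cut the arcs at $p$ into initial and final
parts, $\alpha=\alpha_1\alpha_2$ and $\beta=\beta_1\beta_2$. At this moment
$\alpha_1$ lies below $\beta$ and $\alpha_2$ lies above $\beta$. Smoothing $p$
produces the arcs $\lambda=\alpha_1\beta_2$ and $\mu=\beta_1\alpha_2$; see
Figure \ref{fig:exchange}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick,>=stealth,
  over/.style={preaction={draw=white,-,line width=5pt}}]
\draw (0.2,0.6) -- (0.5,0.6) cos (1,0) sin (1.5,-0.6);
\draw[over,->] (0.2,0) -- (3.9,0);
\draw[over,->] (1.5,-0.6) cos (2,0) sin (2.5,0.6) cos (3,0)
  sin (3.5,-0.6) -- (3.9,-0.6);
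\node[left] at (0.2,0.6) {$\alpha$};
\node[left] at (0.2,0) {$\beta$};
\node at (2.2,-0.25) {$p$};
\node at (4.8,0) {$\longrightarrow$};
\begin{scope}[xshift=6cm]
\draw[->] (0.2,0.6) -- (0.5,0.6) cos (1,0) sin (1.5,-0.6)
  .. controls (1.9,-0.6) and (1.9,0) .. (2.4,0) -- (3.9,0);
\draw[over,->] (0.2,0) -- (1.6,0)
  .. controls (2.1,0) and (2.1,0.6) .. (2.5,0.6)
  cos (3,0) sin (3.5,-0.6) -- (3.9,-0.6);
\node[left] at (0.2,0.6) {$\lambda$};
\node[left] at (0.2,0) {$\mu$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:exchange} Smoothing during an exchange (schematic)}
\end{figure}

Order the arcs in $B$ from the bottom of the stack to the top, with
$\beta,\alpha$ replaced by $\lambda,\mu$. For this order the smoothed diagram
inside $B$ is ascending. Indeed, the four parts are traversed in the order
$\alpha_1,\beta_2,\beta_1,\alpha_2$, the arcs $\alpha$ and $\beta$ have no
self-crossings, and a third arc, if present, lies above both or below both.

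The ends and the order of the new arcs depend neither on $p$ nor on whether we
began with $D$ or with $D'$. By Lemma \ref{lem:straight}, applied inside $B$,
and by the induction hypothesis, $c_{k-1}$ takes one and the same value $v$ on
all these smoothings. By Lemma \ref{lem:skein}, the exchange therefore
subtracts $wv$ from $c_k$, where $w$ is the sum of the original signs of the
crossings of $\alpha$ with $\beta$. Since $w$ is the same for $D$ and $D'$,
the claim follows.

\smallskip
The tours of $D$ and $D'$ agree outside $B$ and visit the arcs of $B$ in the
same order. By exchanges, rearrange the stack so that arcs visited earlier lie
lower, and arcs which are never visited lie on top. Then switch every crossing
outside $B$ which is first met on the overpass. Both diagrams are now
ascending, so $\delta=0$ by Lemma \ref{lem:asc}.
\end{proof}

\begin{rem}
In this proof Lemma \ref{lem:straight} is applied only to diagrams with at
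most two crossings, where its conclusion can also be seen directly. For $\Om2$
the two smoothings are isotopic or differ by kinks. For $\Om3$ the third arc
slides past the smoothed crossing by an isotopy or by two moves $\Om2$.
\end{rem}

\section{Further properties}\label{sec:properties}

\subsection{A skein characterization}
A switch does not change $c_0$, so Lemma \ref{lem:skein} says that $\nabla$
satisfies \eqref{eq:conway} on ordered diagrams. Together with Lemma
\ref{lem:asc}, this determines $\nabla$.

\begin{prop}\label{prop:unique}
Let $F$ be a $\Z[z]$-valued function on ordered diagrams with $n$ strings, or
only on the classical ones. If $F$ satisfies \eqref{eq:conway} and
$F(D)=c_0(D)$ for all ascending $D$, then $F=\nabla$.
\end{prop}

\begin{proof}
Otherwise, let $k$ be the least degree in which $F-\nabla$ is not identically
zero. By \eqref{eq:conway}, the coefficient of $z^k$ in $F-\nabla$ is
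unchanged by switches. It vanishes on ascending diagrams, and every diagram
can be made ascending by switches. This is a contradiction.
\end{proof}

\subsection{Relation to the classical polynomial}
As a consequence we recover the known identification with the Conway
polynomial of links.

\begin{cor}[\cite{Br,CKR,Po1}]
If $T$ is a classical tangle with one string, then $\nabla(T)$ is the Conway
polynomial of the link obtained by joining the ends of $T$ outside the disk.
\end{cor}

\begin{proof}
Let $F(D)$ be the Conway polynomial of the closure of $D$; it satisfies
\eqref{eq:conway}. Suppose that $D$ is ascending. If $D$ has closed
components, the string lies below all of them, so the closure is split and
$F(D)=0$. If it has none, the closure is the unknot by Lemma
\ref{lem:straight}, and $F(D)=1$. In both cases $F(D)=c_0(D)$, and Proposition
\ref{prop:unique} applies.
\end{proof}

\end{document}
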